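\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\Bet}{\mathrm{Bet}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\Co}{\mathscr{C}}
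\newcommand{\Se}{\mathscr{S}}

\title{Motivic cohomology of commutative C*-algebras via semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki showed that the motivic cohomology of the ring of complex-valued continuous functions on a compact Hausdorff space~\(X\) agrees with the Betti cohomology of~\(X\) in degrees at least twice the weight. We give a simpler proof, which works in all degrees above the weight. It replaces \(X\) by a semialgebraic set, where a sheaf with a contraction has no higher cohomology. No computation of the \(K\)-theory of these rings is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, \emph{compactum} is short for compact Hausdorff space, and \(\Co(X)\) is the C*-algebra of continuous functions \(X\to\CC\), regarded as an abstract ring. We denote by \(\ZZ(j)^{\mot}\) the motivic cohomology of Elmanto–Morrow~\cite{EM} and by \(\Gamma_{\Bet}\) sheaf cohomology. As a coefficient group for the latter, \(\ZZ(j)\) is \((2\pi\sqrt{-1})^j\ZZ\).

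\subsection{Results}

For \(j\geq0\), Betti realization gives a natural map
\[
  b_{j,X}\colon\ZZ(j)^{\mot}(\Co(X))\to\Gamma_{\Bet}(X;\ZZ(j)).
\]
The main theorem of~\cite{Aok26a} is a motivic form of Cortiñas–Thom's calculation~\cite{CT} of the nonpositive \(K\)-groups of~\(\Co(X)\):

\begin{theorem}[Aoki]\label{aoki}
For any compactum~\(X\) and any \(j\geq0\), the map \(H^i(b_{j,X})\) is bijective when \(i\geq2j\) and surjective when \(i=2j-1\).
\end{theorem}

Aoki treats rational and finite coefficients separately, each by a going-down argument from~\cite{Aok24}. The rational half gets its base case from the Cortiñas–Thom theorem through Chern characters, and its surjectivity statement from~\cite{Aok26b}. The finite half uses the Beilinson–Lichtenbaum equivalence. Both use Bouis's regularity theorem for~\(\Co(X)\)~\cite[Theorem~6.1]{Bou}. We invoke none of these results, and we obtain a larger range:

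\begin{Theorem}\label{main}
For any compactum~\(X\) and any \(j\geq0\), the map
\[
  H^i_{\mot}(\Co(X);\ZZ(j))\to H^i_{\Bet}(X;\ZZ(j))
\]
induced by \(b_{j,X}\) is bijective when \(i>j\) and surjective when \(i=j\). For \(j=0\) it is bijective for all~\(i\).
\end{Theorem}

This contains Theorem~\ref{aoki}, as \(2j-1\geq j\) for \(j\geq1\). The bound \(i>j\) is optimal: for a point and \(i=j\geq1\), the source is the nonzero Milnor \(K\)-group \(K^{\mathrm M}_j(\CC)\) and the target vanishes.

\subsection{Strategy}

Let \(\SA\) be the category of compact semialgebraic subsets of Euclidean spaces and continuous semialgebraic maps. We make it a site by taking the finite jointly surjective families as covers. Presheaves take values in~\(\D(\ZZ)\), and \(L\) denotes sheafification. We write \(\ZZ[W]\) for the free presheaf on \(W\in\SA\).

The functor \(M\mapsto\Gamma_{\Bet}(-;M)\) from \(\D(\ZZ)\) to presheaves has a left adjoint \(P\mapsto|P|\), the \emph{realization}, and \(|\ZZ[W]|\) is the singular chain complex \(C_*(W)\). Since \(\Gamma_{\Bet}(-;M)\) is a sheaf (see Section~\ref{ss:sa}), we have \(|P|\simeq|LP|\), and the unit of the adjunction gives
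\[
  \eta_P\colon LP\to\Gamma_{\Bet}(-;|P|).
\]
Call a presheaf \emph{connective} if none of its values has cohomology in positive degrees. The first step involves no algebraic geometry:

\begin{Theorem}\label{main-b}
If \(P\) is a connective presheaf on~\(\SA\), then the fiber of \(\eta_P\) is connective. The fiber is zero when \(P\) is the constant presheaf~\(\ZZ\).
\end{Theorem}

For \(Y\in\SA\), let \(\Se(Y)\subset\Co(Y)\) be the subring of semialgebraic functions. Put \(E_j(Y)=\ZZ(j)^{\mot}(\Se(Y))\). The maps \(b_{j,Y}\) restrict to a map of presheaves \(b_j\colon E_j\to\Gamma_{\Bet}(-;\ZZ(j))\). The second step comes from Suslin–Voevodsky's description of the motivic complex:

\begin{Theorem}\label{main-c}
The presheaf \(E_j[j]\) is the sheafification of a connective presheaf, which for \(j=0\) can be taken to be~\(\ZZ\). The map \(|E_j|\to\ZZ(j)\) adjoint to \(b_j\) is an equivalence.
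\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{main-c} identifies \(b_j[j]\) with \(\eta_P\) for a connective~\(P\). By Theorem~\ref{main-b}, the fiber of \(b_j(Y)\) has no cohomology in degrees \(>j\), and it is zero if \(j=0\).

Lemma~\ref{approx} below writes \(X\) as a cofiltered limit of objects \(Y\in\SA\) such that \(\Co(X)=\varinjlim\Se(Y)\). Motivic cohomology commutes with filtered colimits of rings, and Betti cohomology turns cofiltered limits of compacta into colimits. So \(b_{j,X}\) is a filtered colimit of the maps \(b_j(Y)\), and its fiber has the same vanishing.
\end{proof}

Theorems~\ref{main-b} and~\ref{main-c} are proved in Section~\ref{s:proof}. The external inputs are basic semialgebraic geometry, resolution of singularities, Voevodsky's descent criterion for cd-structures, and the general facts listed in Section~\ref{ss:mot}. None of them is specific to rings of continuous functions.

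Several of the ideas have earlier sources. Our site is a semialgebraic version of Aoki's cd~topology~\cite{Aok24}. Algebraic approximation, triangulations, and retractions were applied to \(K(\Co(X))\) by Friedlander–Walker~\cite{FW01} and Cortiñas–Thom~\cite{CT}. Lemma~\ref{soft} adapts the classical fact that maps to a contractible group form a soft sheaf; compare Segal~\cite{Seg}. The calculation of \(|E_j|\) is a form of the Dold–Thom theorem. It follows Suslin–Voevodsky~\cite{SV}, and the invariance of realization under proper covers goes back to Friedlander–Walker~\cite{FW03}. What we add is Theorem~\ref{main-b} and the reduction of the problem to it.

\subsection*{Convention}

We regard \(\D(\ZZ)\) as an \(\infty\)-category, and limits and colimits in it are homotopical. A functor on \(\QQ\)-algebras is \emph{finitary} if it commutes with filtered colimits. We also evaluate such functors on affine schemes.

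\section{Preparation}

Section~\ref{ss:sa} describes the sheaves on~\(\SA\), and Section~\ref{ss:mot} lists what we need about motivic cohomology.

\subsection{Semialgebraic compacta}\label{ss:sa}

We use three standard facts, which follow from \cite[Theorem~9.2.1, Theorem~9.3.2, and Proposition~2.8.13]{BCR}, respectively.
\begin{enumerate}
\item[(S1)] A pair \(Z\subset Y\) in \(\SA\) is semialgebraically homeomorphic to a finite simplicial complex with a subcomplex.
\item[(S2)] For a surjection \(W\to Y\) in \(\SA\), there is a finite semialgebraic partition of \(Y\) with a continuous semialgebraic section over each piece.
\item[(S3)] A nonempty semialgebraic set \(U\) satisfies \(\dim(\overline U\setminus U)<\dim U\).
\end{enumerate}
In (S1), subdivide so that \(Z\) is a full subcomplex. Let \(\lambda\colon Y\to[0,1]\) be the sum of the barycentric coordinates at the vertices of~\(Z\), and put
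\begin{equation}\label{e:collar}
  N=\{\lambda\geq1/2\},\qquad N'=\{\lambda\leq1/2\},\qquad\varphi=\max(2\lambda-1,0).
\end{equation}
Then \(\varphi=1\) on~\(Z\) and \(\varphi=0\) on~\(N'\). Dividing these coordinates by~\(\lambda\) and discarding the others gives a retraction \(r\colon N\to Z\) in~\(\SA\). In particular \(\Se(Y)\to\Se(Z)\) is surjective: given \(f\in\Se(Z)\), extend \(\varphi\cdot r^*f\) by zero.

A \emph{blowup square} is a cartesian square
\begin{equation}\label{e:square}
  \begin{tikzcd}
    Z'\ar[r]\ar[d]&Y'\ar[d]\\
    Z\ar[r]&Y
  \end{tikzcd}
\end{equation}
in \(\SA\) such that \(Z\to Y\) is injective and \(Y'\setminus Z'\to Y\setminus Z\) is bijective. Every decomposition \(Y=Y'\cup Z\) into closed semialgebraic subsets gives one.

\begin{lemma}\label{section}
Let \(p\colon W\to Y\) be a surjection in \(\SA\) with \(Y\neq\emptyset\). There is a blowup square~\eqref{e:square} in which \(Y'\to Y\) factors through~\(p\), and \(Z\) and~\(Z'\) have smaller dimension than~\(Y\).
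\end{lemma}

\begin{proof}
Take a partition as in (S2). Let \(Z\) be the closure of the union of the sets \(\overline U\setminus U\), where \(U\) runs over the pieces. Away from~\(Z\) the pieces are open and closed, so we get a continuous section \(s\) over \(Y\setminus Z\). Its image is closed in \(p^{-1}(Y\setminus Z)\). Hence the closure \(Y'\subset W\) of this image gives a blowup square with \(Z'=Y'\setminus s(Y\setminus Z)\). Both dimension bounds follow from (S3).
\end{proof}

We call a presheaf \(P\) \emph{locally trivial} if, for every~\(Y\), each class in \(H^*(P(Y))\) vanishes on some cover of~\(Y\). A \emph{local equivalence} is a map with locally trivial cofiber.

\begin{lemma}\label{sheaves}
A presheaf is a sheaf if and only if it vanishes on \(\emptyset\) and takes blowup squares to cartesian squares. Moreover, \(L\) inverts local equivalences.
\end{lemma}

\begin{proof}
Disjoint unions give blowup squares. So Lemma~\ref{section} and induction on dimension show that the topology is generated by the empty cover of~\(\emptyset\) and the covers \(\{Y',Z\}\) from blowup squares. These squares are cartesian and stable under pullback, the map \(Z\to Y\) is a monomorphism, and the diagonals \(Z'\to Z'\times_ZZ'\) and \(Y'\to Y'\times_YY'\) again form a blowup square. These are the hypotheses of Voevodsky's criterion~\cite[Theorem~3.2.5]{AHW}, whose conclusion is the first claim.

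Now let \(P\) be locally trivial. Then so is \(F=LP\), since the cohomology presheaves of \(P\) and \(F\) have the same associated sheaves. We show \(F(Y)=0\) by induction on \(\dim Y\), starting from \(Y=\emptyset\). A class \(\alpha\in H^*(F(Y))\) vanishes on a cover, hence on the disjoint union \(W\) of its members. Apply Lemma~\ref{section} to \(W\to Y\). By induction \(F(Z)=F(Z')=0\), so \(F(Y)\simeq F(Y')\). As \(\alpha\) vanishes on~\(Y'\), it is zero.
\end{proof}

By this criterion, sheaves are closed under colimits of presheaves, so \(P\mapsto LP(Y)\) preserves colimits. It also shows that \(\Gamma_{\Bet}(-;M)=\Hom(C_*(-),M)\) is a sheaf: in~\eqref{e:square} we have \(Y'/Z'\cong Y/Z\), and both pairs are triangulable.

\begin{lemma}\label{approx}
Every compactum \(X\) is the limit of a cofiltered diagram of objects \(Y\in\SA\) for which \(\varinjlim\Se(Y)\to\Co(X)\) is an isomorphism.
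\end{lemma}

\begin{proof}
Consider the pairs \((J,Y)\), where \(J\subset\Co(X)\) is finite and \(Y\subset\CC^J\) is a compact semialgebraic set containing the image of~\(X\). With the coordinate projections as transition maps, they form a cofiltered diagram. For fixed~\(J\), the sets \(Y\) intersect in the image of~\(X\), so the limit is \(X\subset\CC^{\Co(X)}\). Every element of \(\Co(X)\) comes from a coordinate function. If \(f\in\Se(Y)\) vanishes on~\(X\), then it becomes zero at the stage \((J,f^{-1}(0))\).
\end{proof}

\subsection{Motivic cohomology}\label{ss:mot}

Let \(\ZZ_{\tr}(\Gm^j)\) be the presheaf of finite correspondences to~\(\Gm^j\) on smooth \(\QQ\)-schemes. Let \(e_k\) be the endomorphism of \(\Gm^j\) that replaces the \(k\)th coordinate by~\(1\). The idempotent \(\prod_k(1-e_k)\) cuts out summands
\[
  T_0\subset\ZZ[\Gm^j],\qquad T\subset\ZZ_{\tr}(\Gm^j),
\]
and taking graphs gives a map \(T_0\to T\). The \emph{Suslin complex} \(C_*T=T(-\times\Delta^\bullet)\) is connective, and \(T\to C_*T\) is the universal map to an \(\Aff^1\)-invariant presheaf of complexes; see \cite[Lectures~2 and~3]{MVW} and \cite[Section~2.3]{MV}.

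We use the following facts.
\begin{enumerate}
\item[(M1)] The functor \(\ZZ(j)^{\mot}\) is finitary. On smooth \(\QQ\)-schemes it is classical motivic cohomology, that is, the Zariski sheafification of \(C_*T[-j]\). See \cite[Theorem~1.1]{EM}, and \cite{Lev,MVW} for the agreement of the classical models.
\item[(M2)] The functor \(\ZZ(j)^{\mot}[2j]\otimes\QQ\) is a direct summand of \(K\otimes\QQ\), where \(K\) is nonconnective \(K\)-theory \cite[Theorem~4.13]{EM}. The functor \(K\) takes the Milnor square of a map \(A\to B\) and an ideal \(I\subset A\) to a cartesian square whenever \(A/I\otimes^{\mathrm L}_AI=0\). This is the excision theorem of Suslin–Wodzicki~\cite{SW}, in the form of \cite[Theorem~2]{Tam}.
\item[(M3)] For a prime~\(p\), the functor \(\ZZ(j)^{\mot}/p\) on \(\QQ\)-algebras takes all Milnor squares to cartesian squares. Indeed, it agrees with \(\Aff^1\)-invariant motivic cohomology modulo~\(p\) \cite[Theorem~1.4\,(2)]{EM}. The latter is represented by a motivic spectrum stable under base change \cite[Theorem~1.6]{BEM}, so \cite[Corollary~1.2]{EHIK} applies.
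\end{enumerate}

The map \(b_{j,X}\) is constructed in \cite[Section~2.2]{Aok26a} by extending classical Betti realization from smooth \(\QQ\)-algebras. Thus for a smooth \(A\) with a map to \(\Co(X)\), its restriction to \(\ZZ(j)^{\mot}(A)\) is Betti realization followed by pullback along \(X\to(\Spec A)(\CC)\). Apart from naturality in~\(X\), we need only one property of it. Betti realization is multiplicative and sends the coordinate \(t\in H^1_{\mot}(\Gm;\ZZ(1))\) to a generator of \(H^1_{\Bet}(\CC^\times;\ZZ(1))\), so:
\begin{enumerate}
\item[(M4)] Betti realization sends the symbol \(\{t_1,\dots,t_j\}\in H^j_{\mot}(\Gm^j;\ZZ(j))\) to a generator of the group \(H^j_{\Bet}((\CC^\times)^j;\ZZ(j))\).
\end{enumerate}

\section{Proof}\label{s:proof}

Section~\ref{ss:b} proves Theorem~\ref{main-b}, and Section~\ref{ss:c} proves Theorem~\ref{main-c}. We begin with excision. The factorization in its proof is the one familiar from the case of C*-algebras~\cite{SW}.

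\begin{proposition}\label{excision}
The presheaf \(E_j\) is a sheaf.
\end{proposition}

\begin{proof}
We check the criterion of Lemma~\ref{sheaves}. Clearly \(E_j(\emptyset)=0\). Given a blowup square~\eqref{e:square}, let \(I\subset A=\Se(Y)\) be the ideal of functions vanishing on~\(Z\). Since \(Y'\sqcup Z\to Y\) is a quotient map, \(I\) maps isomorphically onto the ideal of functions in \(\Se(Y')\) vanishing on~\(Z'\). The restrictions to \(Z\) and~\(Z'\) are surjective, so \(\Se\) takes \eqref{e:square} to a Milnor square.

For \(g_1,\dots,g_n\in I\), put \(f=(\sum_k|g_k|)^{1/2}\). Let \(h_k\) be \(g_k/f\), extended by zero where \(f\) vanishes. It is continuous because \(|h_k|\leq f\). Then \(f,h_k\in I\) and \(g_k=h_kf\), so \(I=I^2\). Any relation \(\sum_ka_kg_k=0\) with \(a_k\in A\) implies \(\sum_ka_kh_k=0\), so \(I\) is flat by the equational criterion. Hence \(A/I\otimes^{\mathrm L}_AI=I/I^2=0\).

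The total fiber of \(E_j\) on the square therefore vanishes rationally by (M2), and modulo every prime by (M3). So it is zero.
\end{proof}

\subsection{Connectivity}\label{ss:b}

\begin{proof}[Proof of Theorem~\ref{main-b}]
Write \(\Phi(P)\) for the fiber of~\(\eta_P\). It depends only on~\(LP\). It preserves colimits in~\(P\), because each \(C_*(Y)\) is a perfect complex. The map \(\ZZ\to\Gamma_{\Bet}(-;\ZZ)\) is an equivalence on simplices, hence a local equivalence by (S1). So \(\Phi(\ZZ)=0\).

Connective presheaves are closed under colimits and are generated under colimits by the~\(\ZZ[W]\). We may thus assume \(P=\ZZ[W]\). By Lemma~\ref{sheaves} and the Yoneda lemma, \(L\ZZ[\emptyset]=0\), and \(L\ZZ[W_1\cup W_2]\) is the pushout of \(L\ZZ[W_1]\) and \(L\ZZ[W_2]\) along \(L\ZZ[W_1\cap W_2]\). By triangulating \(W\) and inducting on the number of simplices, we may assume that \(W\) is a simplex with a vertex at the origin.

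Now \(\ZZ[W]=\ZZ\oplus G\), where \(G=\ZZ[W]/\ZZ[\{0\}]\). We have \(|G|=0\) as \(W\) is contractible. Hence \(\Phi(\ZZ[W])=LG\), which is connective by the next lemma.
\end{proof}

\begin{lemma}\label{soft}
For \(G\) as above, \(LG(Y)\) is concentrated in degree zero for every~\(Y\).
\end{lemma}

\begin{proof}
Let \(\widetilde G\) be the ordinary sheaf of abelian groups associated with~\(G\). Given \(\varphi\colon Y\to[0,1]\) in~\(\SA\), multiplying \(W\)-valued maps pointwise by~\(\varphi\) defines an endomorphism of the restriction of \(G\) to~\(\SA_{/Y}\). It induces an endomorphism \(s\mapsto\varphi\cdot s\) of the restriction of~\(\widetilde G\). These operations commute with pullback and satisfy \(1\cdot s=s\) and \(0\cdot s=0\).

We claim that \(\widetilde G(Y)\to\widetilde G(Z)\) is surjective for every pair \(Z\subset Y\) in~\(\SA\). Take \(N\), \(N'\), \(\varphi\), and~\(r\) as in~\eqref{e:collar}. For \(s\in\widetilde G(Z)\), the section \(\varphi\cdot r^*s\) over~\(N\) restricts to \(s\) on~\(Z\) and to zero on \(N\cap N'\). Gluing it to the zero section over~\(N'\) extends \(s\) to~\(Y\).

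It follows that for every blowup square the sequence
\[
  0\to\widetilde G(Y)\to\widetilde G(Y')\oplus\widetilde G(Z)\to\widetilde G(Z')\to0
\]
is exact: left exactness is the sheaf property, and surjectivity is the claim for \(Z'\subset Y'\). By Lemma~\ref{sheaves}, \(\widetilde G\) placed in degree zero is a \(\D(\ZZ)\)-valued sheaf. Since \(G\to\widetilde G\) is a local equivalence, \(LG\simeq\widetilde G\).
\end{proof}

\subsection{Realization}\label{ss:c}

For an affine \(\QQ\)-scheme \(V\) of finite type, a morphism \(\Spec\Se(Y)\to V\) is the same as a continuous semialgebraic map \(Y\to V(\CC)\).

Let \(F\) be a presheaf on smooth affine \(\QQ\)-schemes. Its left Kan extension \(F^{\lis}\) to all \(\QQ\)-algebras is finitary and agrees with \(F\) on smooth ones. Put \(\rho F(Y)=F^{\lis}(\Se(Y))\). The functor \(\rho\) preserves colimits and connectivity. The presheaf \(\rho\ZZ[V]\) is the filtered union of the \(\ZZ[W]\) over the compact semialgebraic subsets \(W\subset V(\CC)\). So, naturally in~\(V\),
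\begin{equation}\label{e:real}
  |\rho\ZZ[V]|\simeq C_*(V(\CC)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main-c}]
By (M1), we have maps
\begin{equation}\label{e:chain}
  \rho T_0\to\rho T\to\rho C_*T\to E_j[j].
\end{equation}
Lemma~\ref{ends} below shows that the first and the last are local equivalences. With Proposition~\ref{excision}, this shows that \(E_j[j]\) is the sheafification of the connective presheaf \(\rho C_*T\). For \(j=0\), the presheaf \(T\) is already \(\Aff^1\)-invariant and \(\rho T_0=\ZZ\), so \(E_0\simeq L\ZZ\).

By~\eqref{e:real}, the right adjoint of \(F\mapsto|\rho F|\) takes \(M\) to \(V\mapsto\Hom(C_*(V(\CC)),M)\), which is \(\Aff^1\)-invariant. So realization inverts the middle map of~\eqref{e:chain} as well. Using~\eqref{e:real} again, we get
\[
  |E_j|[j]\simeq|\rho T_0|\simeq\widetilde C_*(\CC^\times)^{\otimes j}\simeq\ZZ[j],
\]
where \(\widetilde C_*\) denotes reduced chains. Thus \(|E_j|\simeq\ZZ\), and it remains to see that \(|E_j|\to\ZZ(j)\) is surjective on~\(H^0\).

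Let \(Y=(S^1)^j\subset(\CC^\times)^j\). The symbol \(\{t_1,\dots,t_j\}\) pulls back to a class \(\sigma\in H^j(E_j(Y))\), that is, a map \(\ZZ[Y]\to E_j[j]\). By adjunction, the composite
\[
  C_*(Y)\to|E_j|[j]\to\ZZ(j)[j]
\]
is evaluation of \(b_j(\sigma)\). By (M4), it takes the fundamental class of~\(Y\) to a generator.
\end{proof}

\begin{lemma}\label{local}
Let \(F\) be a finitary functor from \(\QQ\)-algebras to~\(\D(\ZZ)\). Suppose that for every connected smooth affine~\(V\), each class in \(H^*(F(V))\) vanishes on an affine open cover of some smooth scheme \(V'\) that is proper and surjective over~\(V\). Then \(Y\mapsto F(\Se(Y))\) is locally trivial.
\end{lemma}

\begin{proof}
Let \(V\) be any affine \(\QQ\)-scheme of finite type, \(V'\to V\) a proper surjection, and \(\{U_a\}\) a finite affine open cover of~\(V'\). We claim that every continuous semialgebraic map \(f\colon Y\to V(\CC)\) lifts to the \(U_a(\CC)\) on a cover of~\(Y\). Indeed, the preimage of \(f(Y)\) in \(V'(\CC)\) is compact. So it lies in the union of some compact semialgebraic sets \(W_a\subset U_a(\CC)\), and the sets \(Y\times_{V(\CC)}W_a\) form the required cover.

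Since \(F\) is finitary, a class in \(H^*(F(\Se(Y)))\) is pulled back along some such~\(f\). Apply the claim to a resolution of singularities of~\(V_{\mathrm{red}}\), covered by connected affine open subschemes. This reduces us to the case where \(V\) is connected and smooth. Now apply the claim to the \(V'\) given by the hypothesis.
\end{proof}

\begin{lemma}\label{ends}
The maps \(\rho T_0\to\rho T\) and \(\rho C_*T\to E_j[j]\) are local equivalences.
\end{lemma}

\begin{proof}
For the second map, apply Lemma~\ref{local} to the cofiber of \((C_*T)^{\lis}\to\ZZ(j)^{\mot}[j]\). By (M1), it is finitary and its hypothesis holds with \(V'=V\).

The first map is a retract of \(\rho\ZZ[\Gm^j]\to\rho\ZZ_{\tr}(\Gm^j)\), so we apply Lemma~\ref{local} to the cofiber of \(\ZZ[\Gm^j]^{\lis}\to\ZZ_{\tr}(\Gm^j)^{\lis}\). This map is injective on a connected smooth~\(V\). We must therefore show that every finite correspondence from \(V\) to~\(\Gm^j\) becomes a linear combination of graphs on a suitable~\(V'\).

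The correspondence is a combination of integral closed subschemes \(R\subset V\times\Gm^j\) that are finite and surjective over~\(V\). Choose a finite Galois extension of \(\QQ(V)\) containing all the fields~\(\QQ(R)\). Let \(V'\) be a resolution of the normalization of \(V\) in this extension. Each \(\QQ(V)\)-embedding \(\QQ(R)\to\QQ(V')\) extends to a morphism \(V'\to R\), and so gives a morphism \(V'\to\Gm^j\). The pullback of \(R\) to~\(V'\) is the sum of the graphs of these morphisms, because this holds at the generic point of~\(V'\), where finite correspondences are determined.
\end{proof}

\end{document}
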